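\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cz}{Calder\'on--Zygmund\ }
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

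\title[Optimal ``smoothness'' of extremal weights]{Riesz products and the optimal ``smoothness'' of extremal weights for singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakaroumpas and Treil proved that the exponent $s=\max\{1,1/(p-1)\}$ in the $A_p$ estimate for the Hilbert transform is attained on weights with doubling constants arbitrarily close to $2$. How much more smoothness can one ask for?

Suppose that a weight and its dual weight change their mass by a factor of at most $1+\omega(t)$ between neighboring cubes of side $t$, and let $L=\int_0^\infty\omega(t)^2\,dt/t$. For every non-degenerate \cz operator, in every dimension, we show that the largest norm over such weights with $A_p$ characteristic at most $Q$ is comparable to
\[
Q^{1/p}\min\{Q^s,1+L\}^{\max\{1/p,1/p'\}}.
\]
This holds for $Q\le e^{cL}$, and characteristics above $e^{CL}$ do not occur. In particular, the exponent $s$ is sharp exactly when $L=\infty$. We obtain the corresponding sharp results for weak type estimates, for two weights and, in the case of convolution operators, for matrix weights.

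The extremal weights are given by explicit formulas in terms of Riesz products.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{65pt}\setlength{\itemsep}{3pt}}
\item[$\ell(P)$] side length of a cube $P\subset\R^n$; all cubes have sides parallel to the axes;
\item[$u(P)$, $\La u\Ra_P$] integral and average of $u$ over $P$;
\item[$p'$] the exponent with $1/p+1/p'=1$;
\item[$T^t$] transpose of $T$ for the pairing $\int fg$;
\item[$\Lip F$] Lipschitz constant of $F$;
\item[$\be_i$, $E_{ii'}$] standard basis of $\C^m$ and standard matrix units;
\item[$\E$] expectation.
\end{list}

\medskip
The constants $c,C$, and those implied in $\lesssim$, $\sim$ and $O(\cdot)$, may depend on the operator $T$, the dimension $n$, the exponent $p$ and the matrix size $m$. They never depend on the gauge $\omega$ or on the characteristic $Q$.

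\section{Introduction}

The subject of this paper is the effect of the smoothness of a weight on the norms of singular integrals. A weight is a locally integrable, a.e.\ positive function on $\R^n$. For $1<p<\infty$ put
\[
[w,\sigma]_{A_p}:=\sup_P\La w\Ra_P\La\sigma\Ra_P^{p-1},\qquad [w]_{A_p}:=[w,w^{-1/(p-1)}]_{A_p}.
\]

\subsection{Sharp estimates and ``smooth'' weights}
By the theorems of S.~Petermichl \cite{Pe} for the Hilbert transform $H$, and of T.~Hyt\"onen \cite{Hy} for general \cz operators,
\begin{equation}\label{e:A2}
\|T\|_{L^p(w)}\lesssim[w]_{A_p}^s,\qquad s=\max\{1,1/(p-1)\}.
\end{equation}
Power weights show that $s$ cannot be lowered \cite{Bu}. They do not show this for the ``fattened'' characteristic, in which Poisson-like averages replace averages over intervals. That question was settled by S.~Kakaroumpas and S.~Treil \cite[Theorem 1.1]{KT}. For all $Q>2$ and $\delta>0$ they found a weight $w$ on $\R$ with $[w]_{A_p}\sim Q$ and $\|H\|_{L^p(w)}\gtrsim Q^s$, such that $w$ and $w^{-1/(p-1)}$ have doubling constants at most $2+\delta$. Their proof develops the remodeling of J.~Bourgain \cite{Bo} and F.~Nazarov \cite{Na}. The method was later applied to two weight problems for Riesz transforms in \cite{ALSU}.

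For matrix weights the exponent is $1+\frac1{p(p-1)}$. The upper bound is due to \cite{NPTV,CIM}. Sharpness was proved for $H$ in \cite{DPTV} ($p=2$) and \cite{JQWX} (all $p$), and for non-degenerate convolution operators by F.~Bu, D.~Yang and W.~Yuan \cite{BYY}. These papers do not impose smoothness. K.~Domelevo, S.~Kakaroumpas, S.~Petermichl, S.~Treil and A.~Volberg \cite{DKPTV} obtained extremal matrix weights with doubling constants close to $2$, for $H$ and $p=2$.

\subsection{Measuring smoothness scale by scale}
A \emph{gauge} is a function $\omega:(0,\infty)\to(0,1]$ such that $\omega(t)/t$ is non-increasing and $t\omega(t)$ is non-decreasing. A weight $u$ is \emph{$\omega$-smooth} if
\[
u(P)\le(1+\omega(t))\,u(P')
\]
for all cubes $P,P'$ of side $t$ whose closures intersect. Then $u(2P)\le2^n(1+\omega(t))u(P)$, so constant gauges give the doubling condition of \cite{KT}. Set
\[
L=L(\omega):=\int_0^\infty\omega(t)^2\,\frac{dt}t\in(0,\infty].
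\]
This integral is familiar from the theory of symmetric measures, where its convergence at $0$ decides whether singular examples exist; see \cite{Ca,Ka,AAN}. We will see that its size determines the weighted norms.

\subsection{Main results}
We call a \cz operator with kernel $K$ \emph{non-degenerate} if there is $a>0$ such that every cube $P$ contains points $x,y$ with
\begin{equation}\label{e:nd}
|x-y|\ge a\,\ell(P),\qquad |K(x,y)|\ge a/|P|.
\end{equation}
This follows from the non-degeneracy condition for \cz kernels in \cite{Hy2}, which is the one used in \cite{BYY}. It holds for the Hilbert and Beurling transforms and for each Riesz transform. For $Q\ge1$ let
\[
L_1:=\min\{1+L,\,Q\},\qquad L_2:=\min\{1+L,\,Q^{1/(p-1)}\}.
\]

\begin{thm}\label{t:main}
Let $T$ be a non-degenerate \cz operator on $\R^n$ and let $1<p<\infty$. There are $c,C>0$ such that for every gauge $\omega$ and every finite $Q$ with $1\le Q\le e^{cL}$,
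\begin{align}
\sup_w\|T\|_{L^p(w)}&\sim Q^{1/p}\bigl(L_1^{1/p'}+L_2^{1/p}\bigr),\label{e:strong}\\
\sup_w\|T\|_{L^p(w)\to L^{p,\infty}(w)}&\sim Q^{1/p}L_1^{1/p'}.\label{e:weak}
\end{align}
The suprema are over all $w$ with $[w]_{A_p}\le Q$ such that $w$ and $w^{-1/(p-1)}$ are $\omega$-smooth. The upper bounds hold for all $Q\ge1$, and every $\omega$-smooth weight satisfies $[w]_{A_p}\le e^{CL}$.
\end{thm}

The right side of \eqref{e:strong} is comparable to $Q^s$ precisely when $1+L\gtrsim Q^s$. By \eqref{e:A2}, a weight with $\|T\|_{L^p(w)}\gtrsim Q^s$ has $[w]_{A_p}\gtrsim Q$. Hence we obtain the exact limit of the phenomenon found in \cite{KT}.

\begin{cor}\label{c:threshold}
For $T$ and $p$ as above and any gauge $\omega$, the following are equivalent.
\begin{enumerate}
\item $\int_0^\infty\omega(t)^2\,dt/t=\infty$.
\item For every $Q\ge1$ there is a weight $w$ with $Q\le[w]_{A_p}\le CQ$ and $\|T\|_{L^p(w)}\ge cQ^s$, such that $w$ and $w^{-1/(p-1)}$ are $\omega$-smooth.
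\end{enumerate}
\end{cor}

The theorem of Kakaroumpas and Treil is the case $n=1$, $T=H$, $\omega\equiv\mathrm{const}$. One may also take $\omega(t)=\delta(1+|\log t|)^{-1/2}$, with constants independent of $\delta\in(0,1]$, and the power $1/2$ cannot be increased.

\subsubsection{Matrix weights}
Let $W$ be a weight with values in the positive definite complex $m\times m$ matrices. Put $\|f\|_{L^p(W)}^p=\int|W^{1/p}f|^p$ and
\[
[W]_{A_p}:=\sup_P\frac1{|P|}\int_P\Bigl(\frac1{|P|}\int_P\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\Bigr)^{p/p'}dx.
\]
We call $W$ \emph{$(\omega,p)$-smooth} if the scalar weights $|W^{1/p}\be|^p$ and $|W^{-1/p}\be|^{p'}$ are $\omega$-smooth for every $\be\in\C^m\setminus\{0\}$. For matrix weights the sum in \eqref{e:strong} becomes a product.

\begin{thm}\label{t:matrix}
Let $T$ be a non-degenerate \cz operator on $\R^n$ commuting with translations, let $1<p<\infty$ and $m\ge3$. There are $c,C>0$ such that for every gauge $\omega$ and every finite $Q$ with $1\le Q\le e^{cL}$,
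\[
\sup_W\|T\|_{L^p(W)}\sim Q^{1/p}L_1^{1/p'}L_2^{1/p},
\]
where $W$ runs over the $(\omega,p)$-smooth $m\times m$ weights with $[W]_{A_p}\le Q$. If the odd part of the kernel is non-degenerate, the same is true for $m=2$. The upper bound holds for all $Q\ge1$, and every $(\omega,p)$-smooth weight satisfies $[W]_{A_p}\le Ce^{CL}$.
\end{thm}

For $L=\infty$ the right side is $Q^{1+1/(p(p-1))}$.

If $\omega\equiv\delta$ and $1+\delta<2^\tau$, then the averages of an $\omega$-smooth weight against $t^{-n}(1+|x-y|/t)^{-n-\tau}$ are comparable to its averages over cubes, because $\La u\Ra_{2^iP}\le(1+\delta)^i\La u\Ra_P$. Thus both exponents, $s$ and $1+\frac1{p(p-1)}$, remain sharp for Poisson and other fattened characteristics, for all $p$ and $n$. So Theorem \ref{t:matrix} extends the main results of both \cite{DKPTV} and \cite{BYY}.

\subsubsection{Two weight estimates}
Sarason's conjecture, that a fattened two weight $A_p$ condition suffices for the boundedness of $H$, was disproved with smooth weights in \cite{Na} for $p=2$ and in \cite{KT} for all $p$. We can now say how much smoothness makes the $A_p$ condition sufficient.

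\begin{cor}\label{c:two}
Let $T$ and $p$ be as in Theorem \ref{t:main}. The least $C_\omega\in(0,\infty]$ such that
\[
\|T(f\sigma)\|_{L^p(w)}\le C_\omega[w,\sigma]_{A_p}^{1/p}\|f\|_{L^p(\sigma)}
\]
for all $\omega$-smooth $w,\sigma$ and all $f$ satisfies $C_\omega\sim(1+L)^{\max\{1/p,1/p'\}}$.
\end{cor}

\begin{rem*}
Two points are left open. We do not determine the best constant in the exponent of $e^{cL}$, and we do not prove Theorem \ref{t:matrix} for operators that are not translation invariant.
\end{rem*}

\subsection{Plan of the paper}
The upper bounds follow quickly from known mixed $A_p$--$A_\infty$ estimates (Section \ref{s:prelim}). The work is in the lower bounds. Remodeling separates consecutive steps by very large gaps in frequency. We cannot afford such gaps, since a fixed portion of the integral $L$ has to be used. Section \ref{s:local} shows that for Riesz products a gap of fixed size already localizes the operator.

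In Section \ref{s:weights} we add to a Riesz product a small multiple of a sum of its partial maxima. This gives a smooth weight with controlled characteristic. The formula is a one weight relative of the pairs $(\mu,(M\mu)^{1-p})$, where $M$ is the maximal operator, which are familiar from two weight counterexamples such as \cite{RS}. Section \ref{s:scalar} proves Theorem \ref{t:main} by choosing the frequencies at random, and Section \ref{s:matrix} proves Theorem \ref{t:matrix}. Two technical proofs are placed in the Appendix. The real and complex Riesz products we use are classical, see \cite[Chapter V]{Zy}.

\section{Preliminaries}\label{s:prelim}

\subsection{\cz operators}
By a \cz operator we mean a bounded operator on $L^2(\R^n)$ with $Tf(x)=\int K(x,y)f(y)\,dy$ a.e.\ outside the support of $f$, where $|K(x,y)|\lesssim|x-y|^{-n}$ and, for some $0<\alpha<1$,
\[
|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\lesssim\frac{|y-y'|^\alpha}{|x-y|^{n+\alpha}},\qquad |y-y'|\le\tfrac12|x-y|.
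\]
If $f$ is Lipschitz and $\eta\in C_c^\infty$ equals $1$ on its support, we have the standard identity
\[
Tf(x)=f(x)T\eta(x)+\int K(x,y)(f(y)-f(x))\eta(y)\,dy\quad\text{a.e.}
\]
In each argument below the test functions are supported in one cube. We fix $\eta$ and take the right side as the value of $Tf$ at $x$. This value is linear in $f$, and it equals $\int K(x,y)f(y)\,dy$ when $f(x)=0$.

\subsection{Reducing matrices}
We recall some standard facts \cite{Go,Ro}. For each cube $P$ there are positive matrices $\cW_P,\cW_P'$ with
\[
|\cW_P\be|\sim\La|W^{1/p}\be|^p\Ra_P^{1/p},\qquad|\cW'_P\be|\sim\La|W^{-1/p}\be|^{p'}\Ra_P^{1/p'},
\]
and $[W]_{A_p}\sim\sup_P\|\cW_P\cW_P'\|^p$. Moreover $[\,|W^{1/p}\be|^p]_{A_p}\lesssim[W]_{A_p}$. The dual of $L^p(W)$ is $L^{p'}(W^{1-p'})$, and $[W^{1-p'}]_{A_{p'}}\sim[W]_{A_p}^{1/(p-1)}$.

\subsection{The upper bounds}
Let $[u]_{A_\infty}:=\sup_Pu(P)^{-1}\int_PM(u\1_P)$, and recall that $[u]_{A_\infty}\lesssim[u]_{A_p}$. Every \cz operator satisfies
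\begin{align*}
\|T(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(w)}&\lesssim[w,\sigma]_{A_p}^{1/p}\bigl([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\bigr),\\
\|T\|_{L^p(w)\to L^{p,\infty}(w)}&\lesssim[w]_{A_p}^{1/p}[w]_{A_\infty}^{1/p'},\\
\|T\|_{L^p(W)}&\lesssim[W]_{A_p}^{1/p}\,\sup_{\be\ne0}[\,|W^{1/p}\be|^p]_{A_\infty}^{1/p'}\,\sup_{\be\ne0}[\,|W^{-1/p}\be|^{p'}]_{A_\infty}^{1/p}.
\end{align*}
These are from \cite{HL}, \cite{HLM} and \cite[Corollary 1.16]{CIM}, respectively. All the upper bounds for norms stated in the Introduction follow from them and the next lemma. The lemma is a simple instance of the square sum criteria for $A_\infty$ in \cite{FKP}.

\begin{lm}\label{l:upper}
If $u$ is $\omega$-smooth, then $[u]_{A_\infty}\lesssim1+L$. Moreover $\La u^{-t}\Ra_P\le e^{C_tL}\La u\Ra_P^{-t}$ for all cubes $P$ and all $t>0$.
\end{lm}

\begin{proof}
Assume $\La u\Ra_P=1$. Let $u_i$ be the dyadic martingale of $u$ on $P$, and $\omega_i=\omega(2^{-i}\ell(P))$. Then $\sum\omega_i^2\lesssim L$. The ratio $y=u_i/u_{i-1}$ has conditional mean $1$, lies in $[1/2,2]$, and satisfies $|y-1|\le\omega_i$. On this interval
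\[
y\log y\le(y-1)+(y-1)^2,\qquad y^{-t}\le1-t(y-1)+C_t(y-1)^2 .
\]
Iteration and Fatou's lemma give $\La u\log u\Ra_P\lesssim L$ and $\La u^{-t}\Ra_P\le e^{C_tL}$. Finally, $\La M(u\1_P)\Ra_P\lesssim\La u\log(e+u)\Ra_P$.
\end{proof}

Taking $t=1/(p-1)$ we get $[w]_{A_p}\le e^{CL}$. For a matrix weight, apply the lemma to $|W^{1/p}\be|^p$ with $t=2m/p$ and average over the unit sphere. Since the spherical mean of $|G\be|^{-2m}$ is $|\det G|^{-2}$, we obtain
\[
\La(\det W)^{-2/p}\Ra_P\lesssim e^{CL}(\det\cW_P)^{-2},\quad\text{and likewise}\quad
\La(\det W)^{2/p}\Ra_P\lesssim e^{CL}(\det\cW'_P)^{-2}.
\]
The product of the left sides is at least $1$, so $\det(\cW_P\cW_P')\lesssim e^{CL}$. H\"older's inequality gives $\|(\cW_P\cW'_P)^{-1}\|\lesssim1$. Therefore $[W]_{A_p}\le Ce^{CL}$.

\section{Localization with a fixed gap}\label{s:local}

\subsection{Acting on periodic functions}
Fix an even function $\chi\in C_c^\infty((-2,2)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]^n$. Put $\chi_\lambda=\chi(\cdot/\lambda)$. Let $F$ be Lipschitz and $r\Z^n$-periodic, with mean zero and $F(0)=0$. Define
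\[
\Lambda_xF:=\lim_{\lambda\to\infty}\int K(x,x+z)F(z)\chi_\lambda(z)\,dz.
\]
To see that the limit exists, split $\R^n$ into the cubes of side $r$ centered at the points $r\gamma$, $\gamma\in\Z^n$. On the central cube use $F(0)=0$. On every other cube use the mean zero condition to subtract the value of the kernel at the center. The integral of $K(x,x+z)F(z)$ over the cube with index $\gamma$ is then $O(r\Lip F\,(1+|\gamma|)^{-n-\alpha})$.

If we insert the factor $\chi_\lambda(x'+z)-\chi_\lambda(x')$, with any $x'$ and $\lambda\ge r$, the sum of these integrals becomes $O(r\Lip F\,(r/\lambda)^{\alpha/2})$. Indeed, this factor is $O((|z|/\lambda)^{\alpha/2})$, and its gradient is $O(1/\lambda)$ and is supported in a cube of side $4\lambda$. Hence $\Lambda_xF$ is the sum of the integrals over the cubes, $|\Lambda_xF|\lesssim r\Lip F$, and
\begin{equation}\label{e:cut}
T\bigl(\chi_\lambda F(\cdot-x)\bigr)(x)=\chi_\lambda(x)\Lambda_xF+O\bigl(r\Lip F\,(r/\lambda)^{\alpha/2}\bigr)
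\end{equation}
uniformly in $x$.

\subsection{Changing one frequency}
We will apply $\Lambda_x$ to differences of two waves with the same phase at the origin:
\begin{equation}\label{e:g}
g(z)=\cos(\phi+2\pi\nu\cdot z/r)-\cos(\phi+2\pi\nu'\cdot z/r).
\end{equation}
Non-degeneracy is used through the following lemma, proved in Subsection \ref{s:app1}.

\begin{lm}\label{l:freq}
There are a finite symmetric set $\Gamma\subset\Z^n\setminus\{0\}$, a number $c_1>0$ and open sets $G_r$, $r>0$, with the following properties. First, $|G_r\cap P|\ge c_1|P|$ for every cube $P$ of side $r$. Second, for all $x\in G_r$ and $\phi\in[\pi/6,\pi/3]$ there are $\nu,\nu'\in\Gamma$ such that the function \eqref{e:g} satisfies $|\Lambda_xg|\ge c_1$.
\end{lm}

The next lemma says that inside a Riesz product the coarser factors act on $g$ like a constant and the finer ones are not seen. It is uniform in the number of factors.

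\begin{lm}\label{l:local}
For every $\kappa>0$ there are an integer $q>4\max_{\Gamma}|\nu|+1$ and $\delta_0\in(0,1/4)$ with the following property. Let $s_1>s_2>\dots$ be finitely many integer powers of $q$, and let
\[
U_l(z)=1+t_l\cos(\phi_l+2\pi\nu_l\cdot z/s_l),\qquad 0\le t_l\le\delta_0,\quad\nu_l\in\Gamma .
\]
Let $g$ be given by \eqref{e:g} with $r=s_k$, $\phi\in\R$ and $\nu,\nu'\in\Gamma$. Then $g\prod_{l\ne k}U_l$ has mean zero, and for every $x$
\[
\Lambda_x\Bigl(g\prod_{l\ne k}U_l\Bigr)=(\Lambda_xg+\mathrm{err})\prod_{l<k}U_l(0),\qquad|\mathrm{err}|\le\kappa .
\]
\end{lm}

\begin{proof}
The kernel estimates are dilation invariant, so assume $s_k=1$. In this proof the constants do not depend on $q$ or $\delta_0$. Put $U=\prod_{l<k}U_l/U_l(0)$ and $V=\prod_{l>k}U_l$. Then
\[
|\log U(z)|\lesssim\delta_0\sum_{i\ge1}\min\{1,q^{-i}|z|\}\lesssim\delta_0\log(2+|z|),
\]
so $U(z)\le(2+|z|)^{\alpha/2}$ if $\delta_0$ is small.

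Expand the products into exponentials. In each frequency that appears, the term of the finest scale is at least four times as large as the sum of the others. Consequently $gUV$ has no frequencies in the ball of radius $1/2$, and $V$ has mean $1$ on every cube of side $1/q$. If $q^{-i-1}<t\le q^{-i}\le1$, then after removing at most $i$ factors from $V$ we get a function with mean $1$ on cubes of side $q^{-i-1}$. Thus
\begin{equation}\label{e:V}
\int_{|z|<t}V\lesssim(1+\delta_0)^it^n\le t^{n-1/2}.
\end{equation}

For large $b$, use smooth cutoffs at $|z|\sim1/b$ and $|z|\sim b$ to write $K(x,x+z)=K_0+K_1+K_\infty$. Since $|g(z)|\lesssim|z|$, \eqref{e:V} gives $\int|K_0g|UV\lesssim b^{-1/2}$.

Let $\Phi$ be an even Schwartz function with $\int\Phi=1$ whose Fourier transform is supported in the ball of radius $1/2$. Then $\Phi*(gUV)=0$. For $K'=K_\infty\chi_\lambda$, $\lambda\ge b$, the kernel estimates give $|K'-K'*\Phi|\lesssim(b+|z|)^{-n-\alpha}$. Therefore
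\[
\Bigl|\int K'gUV\Bigr|=\Bigl|\int(K'-K'*\Phi)gUV\Bigr|\lesssim\int\frac{(2+|z|)^{\alpha/2}}{(b+|z|)^{n+\alpha}}V(z)\,dz\lesssim b^{-\alpha/2}.
\]
Both estimates also hold with $UV$ replaced by $1$.

Finally, $K_1g$ is $\alpha$-H\"older and compactly supported, with bounds depending on $b$. Hence $|\int K_1g\,(UV-1)|\le C_b(\delta_0+q^{-\alpha})$. Choose first $b$, and then $q$ and $\delta_0$.
\end{proof}

From now on $\kappa=c_1/100$, and $q,\delta_0$ are the corresponding constants.

\section{``Smooth'' weights from Riesz products}\label{s:weights}

\subsection{Choosing the scales}
Let $\delta\le\delta_0$ be a small constant, depending only on $T,n,p,m$. Apart from $c_2$ below and the constants in the final theorems, no constant depends on $\delta$.

Put $\omega_i=\omega(q^{2i})$, $i\in\Z$, so that $\sum\omega_i^2\sim L$. Call the scale $q^{2i}$ \emph{active} if $\omega_i\ge\frac12\max\{\omega_{i-1},\omega_{i+1}\}$. An inactive scale has $\omega_i^2\le\frac14(\omega_{i-1}^2+\omega_{i+1}^2)$. So on any finite interval of indices the active scales contribute at least $\frac12\sum\omega_i^2-\frac12$ to the sum $\sum\omega_i^2$.

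It follows that there is $c_2>0$ such that for every positive integer $J\le c_2L$ we can choose active scales $r_1>\dots>r_N$ and split $\{1,\dots,N\}$ into consecutive \emph{blocks} $I_1,\dots,I_J$ with
\[
1\le\sum_{k\in I_j}\e_k^2\le2,\qquad\text{where }\e_k:=\delta\omega(r_k).
\]
Put $I_0=\{0\}$ and $k_j=\max I_j$, and let $j(k)$ be the number of the block containing $k$. Since the scales are active and $2/q^2\le1/4$, the monotonicity of $\omega(t)/t$ and $t\omega(t)$ gives
\begin{equation}\label{e:geom}
\frac{\e_k}{r_k}\le\frac14\,\frac{\e_{k+1}}{r_{k+1}},\qquad\e_{k+1}r_{k+1}\le\frac14\,\e_kr_k .
\end{equation}

Given frequencies $\nu_k\in\Gamma$ and numbers $\theta_k\in\R/2\pi\Z$, define
\[
\phi_k(x)=\theta_k+2\pi\nu_k\cdot x/r_k,\qquad\xi_k=\e_k\cos\phi_k,\qquad\mu_k=\prod_{l=1}^k(1+\xi_l),\qquad\mu_0=1 .
\]
Let $X_j=\mu_{k_j}$ and $M_j=\max_{k\in I_j}\mu_k$. For $B\ge1$ put
\begin{equation}\label{e:u}
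Z_k^B=\sum_{j=0}^{j(k)}e^{-j/B}\max_{l\in I_j,\ l\le k}\mu_l,\qquad u_B=\frac1BZ_N^B+e^{-J/B}\mu_N .
\end{equation}
All our examples are built from the weights $u_B$. Note that $Z^B_k$ is non-decreasing in $k$.

\subsection{Getting smoothness}
A \emph{cell} is a cube $\rho(\gamma+[0,1)^n)$, where $\gamma\in\Z^n$ and $\rho$ is an integer power of $q^2$. Its \emph{level} $k$ is the number of indices $l$ with $r_l>\rho$. Thus the waves $\xi_l$ with $l>k$ are $\rho\Z^n$-periodic. For such a cell $R$ put
\[
\tau_R=\rho\,\e_k/r_k\quad(k\ge1),\qquad\tau_R=0\quad(k=0).
\]
Two cells are \emph{neighbors} if they have the same side and their closures intersect. The following lemma is a quantitative form of Nazarov's passage from dyadic to arbitrary intervals \cite[\S6]{Na}. It is proved in Subsection \ref{s:app2}.

\begin{lm}\label{l:smooth}
Let $U>0$ be continuous, and suppose that $|\log(U(R')/U(R))|\le C_1\tau_R$ for all neighboring cells $R,R'$. If $\delta$ is small in terms of $C_1$ and $n$, then $U$ is $\omega$-smooth. Moreover, if $R$ has level $k>l$ and $R_l\supset R$ is the cell of side $r_{l+1}$, which has level $l$, then
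\begin{equation}\label{e:ancestor}
\bigl|\log\bigl(\La U\Ra_R/\La U\Ra_{R_l}\bigr)\bigr|\le C_1\delta(k-l).
\end{equation}
\end{lm}

Call a positive function of $(\xi_1,\dots,\xi_N)\in[-\frac12,\frac12]^N$ \emph{regular} if its logarithm is $C$-Lipschitz for the $\ell^1$ norm. Each $\mu_k$ is regular with $C=2$. Positive linear combinations and maxima do not increase $C$. So $M_j$, $Z_k^B$, $u_B$, and products of boundedly many fixed powers of them, are regular with uniform constants.

Let $R$ have side $\rho$ and level $k$. By \eqref{e:geom},
\begin{equation}\label{e:freeze}
\sum_{l\le k}\operatorname*{osc}_{3R}\xi_l\lesssim\sum_{l\le k}\rho\,\e_l/r_l\lesssim\tau_R\le\delta .
\end{equation}
Hence a regular function of $\xi_1,\dots,\xi_k$ is comparable to a constant on $3R$. Also, the translation $h$ taking $R$ to a neighbor does not change $\xi_l$ for $l>k$. So every regular $U$ satisfies
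\begin{equation}\label{e:shift}
|\log U(x+h)-\log U(x)|\lesssim\tau_R,\qquad x\in R,
\end{equation}
and is $\omega$-smooth by Lemma \ref{l:smooth}.

The average of an $\omega$-smooth weight over any cube is comparable to its average over an intersecting cell of comparable side. It therefore suffices to estimate characteristics, scalar or matrix, on cells.

\subsection{Controlling Muckenhoupt characteristics}

\begin{lm}\label{l:u}
Let $R$ be a cell of level $k$ and let $x\in R$. For all $\nu_l$, $\theta_l$ and $B\ge1$,
\[
\La u_B\Ra_R\lesssim Z_k^B(x),\qquad\inf_Ru_B\gtrsim Z_k^B(x)/B .
\]
If $j(k)\le J-16\log B$, then also $\La u_B^{-t}\Ra_R\sim_t(Z_k^B(x)/B)^{-t}$ for every $t>0$.
\end{lm}

In particular,
\begin{equation}\label{e:char}
[u_B]_{A_p}\lesssim B,\qquad[u_B^{1-p}]_{A_p}\lesssim B^{p-1}.
\end{equation}

\begin{proof}
By lacunarity, if $F_l$ are polynomials of degree at most $2$, then the average of $\prod_{l>k}F_l(\xi_l)$ over $R$ is the product of the averages. We also have $\sqrt{1+\xi}\le1+\xi/2-\xi^2/16$ for $|\xi|\le1/2$. Thus for $l\ge k$, with $\Sigma=\e_{k+1}^2+\dots+\e_l^2$,
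\begin{equation}\label{e:mom}
\La\mu_l\Ra_R\sim\mu_k(x),\qquad\La\mu_l^2\Ra_R\lesssim e^{\Sigma/2}\mu_k(x)^2,\qquad\La\mu_l^{1/2}\Ra_R\lesssim e^{-\Sigma/32}\mu_k(x)^{1/2}.
\end{equation}
The first relation shows that each $\mu_l$ is comparable to the conditional expectation of any later product on the cells of side $r_{l+1}$.

For $j\ge j(k)$ let $M_{j,k}=\max\{\mu_l:l\in I_j,\ l\ge k\}$; note that $M_{0,0}=1$. If $k\ge k_{j-1}$, then Doob's $L^2$ inequality and \eqref{e:mom} give $\La M_{j,k}^2\Ra_R\lesssim\mu_k(x)^2$. If $k<k_{j-1}$, apply this on each subcell of side $r_{k_{j-1}+1}$, and then use \eqref{e:mom} with $l=k_{j-1}$. In both cases
\[
\La M_{j,k}\Ra_R\lesssim\mu_k(x),\qquad\La M_{j,k}^{1/2}\Ra_R\lesssim e^{-(j-j(k))/32}\mu_k(x)^{1/2}.
\]
Now
\[
Z_k^B\le Z_N^B\le Z_k^B+\sum_{j\ge j(k)}e^{-j/B}M_{j,k},\qquad e^{-j(k)/B}\mu_k\le Z_k^B .
\]
Since $\sum_{i\ge0}e^{-i/B}\lesssim B$, the first two claims follow. By subadditivity of the square root we also get
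\[
\La u_B^{1/2}\Ra_R\lesssim\bigl(B^{-1/2}+e^{-(J-j(k))/32}\bigr)Z_k^B(x)^{1/2}.
\]
The last claim follows from this, Jensen's inequality $\La u_B^{-t}\Ra_R\ge\La u_B^{1/2}\Ra_R^{-2t}$, and the bound for $\inf_Ru_B$.
\end{proof}

\subsection{Random phases}
For the rest of the paper $A\ge32$, and $J$ is an even integer with
\begin{equation}\label{e:J}
32\log A\le J\le\min\{A,c_2L\}.
\end{equation}
Let the $\theta_k$ be independent and uniformly distributed. For a fixed $x$, the phases $\phi_k(x)$ are then independent and uniform, whatever the frequencies are. We omit $x$ from the notation. Fix a Lipschitz function $\psi:\R/2\pi\Z\to[0,1]$, not identically zero, supported in $[\pi/6,\pi/3]$.

\begin{lm}\label{l:event}
Let $1\le j\le J/2$, and let $\cG\subset I_j$ satisfy $\sum_{k\in\cG}\e_k^2\ge c_1/2$. Put
\[
Y_j=\sum_{k\in\cG}\e_k^2\mu_{k-1}\psi(\phi_k).
\]
Given at most three values of $B\ge32$, there is an event $\cE_j$, determined by the phases, such that $\E(X_j\1_{\cE_j})\gtrsim1$ and, on $\cE_j$ and for these $B$,
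\[
Y_j\gtrsim X_j,\qquad Z_N^B\lesssim e^{-j/B}X_j,\qquad\mu_N\lesssim X_j/A .
\]
\end{lm}

\begin{proof}
Let $\E_j$ denote expectation for the probability measure with density $X_j$. We have $\E_j(Y_j/X_j)=\E Y_j\gtrsim1$. Since $\E(1+\xi_l)^{-1}\le1+\e_l^2$, the Cauchy--Schwarz inequality gives
\[
\E_j(Y_j/X_j)^2\le4\max_{k\in I_j}\E(\mu_{k-1}^2/X_j)\lesssim1 .
\]
By the Paley--Zygmund inequality, $Y_j\ge cX_j$ with probability at least $c$ for the new measure.

Next, $\E(X_i/X_{i-1})^{1/2}\le e^{-1/32}$, and $\E(M_i/X_{i-1})\lesssim1$ by Doob's inequality. Independence of the blocks gives, both for $i\le j$ and for $i>j$,
\[
\E_j(M_i/X_j)^{1/2}=\E(M_iX_j)^{1/2}\lesssim e^{-|i-j|/32}.
\]
Hence, for $B\ge32$,
\[
\E_j\bigl(e^{j/B}Z_N^B/X_j\bigr)^{1/2}\lesssim\sum_ie^{-|i-j|/64}\lesssim1,\qquad
\E_j(A\mu_N/X_j)^{1/2}\le A^{1/2}e^{-J/64}\le1 .
\]
By Chebyshev's inequality the remaining assertions hold, with large constants, outside a set of probability $c/2$ for the new measure.
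\end{proof}

\section{The case of scalar weights}\label{s:scalar}

\subsection{Getting the lower bound}

\begin{prop}\label{p:scalar}
Assume \eqref{e:J}. There are frequencies $\nu_k$, numbers $\theta_k$, a cube $P$ and a function $f$ with $0\le f\le e\,u_A\1_P$, such that
\[
\int|Tf|^pu_A^{1-p}\gtrsim A^{p-1}J\,u_A(P).
\]
\end{prop}

\begin{proof}
Choose the $\nu_k$ uniformly in $\Gamma$, independently of each other and of the $\theta_k$. Let $\lambda$ be a large multiple of $r_1$. Put $\Omega=[-\lambda,\lambda]^n$, $P=2\Omega$ and $f=\chi_\lambda\mu_N$. Then $0\le f\le e\,u_A\1_P$ because $J\le A$, and $u_A(P)\lesssim|\Omega|$ by Lemma \ref{l:u}.

Fix $x\in\Omega$ and condition on the phases $\phi_k=\phi_k(x)$. This fixes all $\mu_k(x)$ and $u_A(x)$, while the frequencies remain independent and uniform. Since
\[
\mu_N(x+z)=\prod_k\bigl(1+\e_k\cos(\phi_k+2\pi\nu_k\cdot z/r_k)\bigr),
\]
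the number $F=Tf(x)$ is now a function of $\nu_1,\dots,\nu_N$. By \eqref{e:cut} and Lemma \ref{l:local}, whatever the other frequencies are,
\begin{equation}\label{e:diff}
F|_{\nu_k=\nu}-F|_{\nu_k=\nu'}=\e_k\mu_{k-1}(x)(\Lambda_xg+\mathrm{err}),\qquad|\mathrm{err}|\le2\kappa .
\end{equation}
Here $g$ is given by \eqref{e:g} with $r=r_k$ and $\phi=\phi_k$. We have taken $\lambda$ so large that the error in \eqref{e:cut} is below $\kappa2^{-N}\min_k\e_k$, uniformly in all the variables.

Let $d_k$ be the martingale differences of $F$ with respect to $\nu_1,\nu_2,\dots$. Suppose that $x\in G_{r_k}$ and $\psi(\phi_k)\ne0$. By \eqref{e:diff} and Lemma \ref{l:freq}, for any $\nu_1,\dots,\nu_{k-1}$ two of the $\#\Gamma$ possible values of $d_k$ differ by at least $\frac12c_1\e_k\mu_{k-1}$. Thus $\E_\nu|d_k|\gtrsim\e_k\mu_{k-1}$, where $\E_\nu$ is the average over the frequencies. Burkholder's square function inequality and Minkowski's inequality give
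\[
(\E_\nu|F|^p)^{1/p}\gtrsim\E_\nu\Bigl(\sum_k|d_k|^2\Bigr)^{1/2}\ge\Bigl(\sum_k(\E_\nu|d_k|)^2\Bigr)^{1/2}\gtrsim S,
\]
where $S^2:=\sum_k\1_{G_{r_k}}(x)\,\e_k^2\mu_{k-1}^2\psi(\phi_k)^2$.

Now we average over the phases. Call $j\in[1,J/2]$ \emph{good for $x$} if the set $\cG=\{k\in I_j:x\in G_{r_k}\}$ satisfies the hypothesis of Lemma \ref{l:event}. For such $j$, on $\cE_j$ we have
\[
S\gtrsim Y_j\gtrsim X_j,\qquad Z_N^A\lesssim X_j,\qquad u_A\lesssim X_j/A .
\]
Also $\sum_jX_j\le eZ_N^A$ everywhere. Therefore
\[
\E\bigl(|F|^pu_A^{1-p}\bigr)\gtrsim\sum_{j\text{ good}}\E\Bigl(X_j\1_{\cE_j}\frac{S^pu_A^{1-p}}{Z_N^A}\Bigr)\gtrsim A^{p-1}\,\#\{j\text{ good for }x\}.
\]
The function $\sum_{k\in I_j}\e_k^2\1_{G_{r_k}}$ is bounded by $2$ and has average at least $c_1$ over $\Omega$. So each $j\in[1,J/2]$ is good on a subset of $\Omega$ of measure at least $c_1|\Omega|/4$. Integrating in $x$ we obtain $\E\int|Tf|^pu_A^{1-p}\gtrsim A^{p-1}J|\Omega|$, and some realization has the required property.
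\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:two}}
Only the lower bounds remain. For bounded $Q$ the weight $w=1$ suffices, so let $Q$ be large. We will take $A$ to be a small multiple of $Q^{1/(p-1)}$ or of $Q$, and $J$ to be the largest even integer not exceeding $\min\{A,c_2L\}$. If $Q\le e^{cL}$ with $c$ small, then \eqref{e:J} holds and $J\sim\min\{A,1+L\}$.

First let $A$ be a small multiple of $Q^{1/(p-1)}$, and $w=u_A^{1-p}$. By Section \ref{s:weights}, $w$ and its dual weight $u_A$ are $\omega$-smooth, and $[w]_{A_p}\le Q$. The function $f$ of Proposition \ref{p:scalar} has $\|f\|_{L^p(w)}^p\lesssim u_A(P)$. Hence $\|T\|_{L^p(w)}\gtrsim Q^{1/p}L_2^{1/p}$.

Next let $A$ be a small multiple of $Q$. Condition \eqref{e:nd} is symmetric, so we may run the construction for $T^t$ and $p'$. Put $w=u_A$; this weight is admissible by \eqref{e:char}. We get $0\le f\le e\,w\1_P$ with
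\[
\|T^tf\|_{L^{p'}(w^{1-p'})}\gtrsim Q^{1/p}L_1^{1/p'}w(P)^{1/p'} .
\]
On the other hand, for every $h\in L^p(w)$,
\[
\Bigl|\int h\,T^tf\Bigr|\le e\int_P|Th|\,w\lesssim\|Th\|_{L^{p,\infty}(w)}\,w(P)^{1/p'} .
\]
This proves \eqref{e:weak}. Since the strong norm dominates the weak one, \eqref{e:strong} follows as well.

For the lower bound in Corollary \ref{c:two}, divide \eqref{e:strong} by $Q^{1/p}$. Take $Q=1$ if $L$ is bounded, take $Q=L^{\max\{1,p-1\}}$ if $L$ is large and finite, and let $Q\to\infty$ if $L=\infty$. \qed

\section{The case of matrix weights}\label{s:matrix}

Theorem \ref{t:matrix} is invariant under duality, so we assume $1<p\le2$. As $T$ commutes with translations, $\Lambda=\Lambda_x$ does not depend on $x$, and $T^t$ is obtained from $T$ by the reflection $x\mapsto-x$. This reflection preserves our class of weights. So if the odd part of the kernel is non-degenerate, we may replace $T$ by $(T-T^t)/2$. Thus there are two cases: $T^t=-T$, where we set $d=2$, and general $T$, where we set $d=3$. In both cases $m\ge d$.

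Let $Q\ge32$ and $A=Q^{1/(p-1)}\ge Q$, and assume \eqref{e:J}. We will construct an $(\omega,p)$-smooth weight $W$ with
\begin{equation}\label{e:goal}
[W]_{A_p}\lesssim Q,\qquad\|T\|_{L^p(W)}\gtrsim\frac{Q^{1/p}J}{(1+J/Q)^{1/p'}}\sim Q^{1/p}\min\{J,Q\}^{1/p'}J^{1/p}.
\end{equation}
As in Section \ref{s:scalar}, the theorem follows on replacing $Q$ by a small multiple of it and taking $J\sim\min\{A,1+L\}$.

\subsection{Setting up the weight}
We take
\[
W=(G^*G)^{p/2},\qquad G=\diag(w_1^{1/p},\dots,w_m^{1/p})\,\cN,
\]
where $\cN$ is upper triangular with ones on the diagonal. Then $|W^{1/p}\be|=|G\be|$ and $|W^{-1/p}\be|=|(G^*)^{-1}\be|$. Weights of this diagonal-times-unipotent form, of size $2$ for odd kernels and size $3$ in general, are used in \cite{BYY}, where the entries are built on a Cantor set.

\subsubsection{The diagonal}
Let $N_0=k_{J/2}$. Put $B=A$ if $d=2$, and $B=32$ if $d=3$. Let $\tilde u$ be the weight $u_A$ built from the last $J/2$ blocks alone. Define
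\[
w_1=u_Q,\qquad w_d=u_A^{1-p},\qquad w_2=(Z_{N_0}^B\tilde u)^{1-p}\ \text{ if }d=3,\qquad w_i=1\ \text{ for }i>d,
\]
and $\sigma_i=w_i^{1-p'}$. All these weights are regular. For $k\le N_0$ put
\[
\beta_1(k)=(Z_k^Q)^{1/p},\qquad\beta_2(k)=Q^{1/p}(Z_k^B)^{-1/p'},\qquad\beta_3(k)=Q^{1/p}(Z_k^A)^{-1/p'} .
\]
We claim that $[w_i]_{A_p}\lesssim Q$ for all $i$, and that on a cell $R$ of level $k\le N_0$
\begin{equation}\label{e:ratio}
\Bigl(\frac{\La w_i\Ra_R}{\La w_{i'}\Ra_R}\Bigr)^{1/p}+\Bigl(\frac{\La\sigma_{i'}\Ra_R}{\La\sigma_i\Ra_R}\Bigr)^{1/p'}\lesssim\frac{\beta_i(k)}{\beta_{i'}(k)},\qquad1\le i<i'\le d .
\end{equation}
For $w_1$ and $w_d$ we have \eqref{e:char}, and Lemma \ref{l:u} gives
\[
\La w_1\Ra_R^{1/p}\lesssim\beta_1,\quad\La\sigma_1\Ra_R^{1/p'}\sim\frac{Q^{1/p}}{\beta_1},\quad\La w_d\Ra_R^{1/p}\sim\beta_d,\quad\La\sigma_d\Ra_R^{1/p'}\lesssim\frac{Q^{1/p}}{\beta_d}.
\]
Let $d=3$. On each cell of side $r_{N_0+1}$ the function $Z_{N_0}^B$ is comparable to a constant, while $\La\tilde u\Ra\sim1$ and $\La\tilde u^{1-p}\Ra\sim Q$, by Lemma \ref{l:u} and \eqref{e:J}. Also $Z_k^B\le Z_{N_0}^B\le32u_{32}$. So Lemma \ref{l:u} and Jensen's inequality give $\La Z_{N_0}^B\Ra_R\sim Z_k^B$ and $\La(Z_{N_0}^B)^{1-p}\Ra_R\sim(Z_k^B)^{1-p}$. Therefore
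\[
\La w_2\Ra_R^{1/p}\sim\beta_2,\qquad\La\sigma_2\Ra_R^{1/p'}\sim Q^{1/p}/\beta_2 .
\]
On a cell of level above $N_0$, the weight $w_2$ is comparable to a multiple of $\tilde u^{1-p}$, and \eqref{e:char} applies. This proves the claims.

\subsubsection{The triangular part}
For $1\le j\le J/2$ put
\[
a_{1,j}=\frac{\beta_2(k_j)}{\beta_1(k_j)}\cdot\frac{e^{-j/B}M_j}{Z_{k_j}^B},\qquad a_{2,j}=e^{-j/(p'B)} .
\]
These functions are regular. For all values of the variables $\xi_l$ they satisfy
\begin{equation}\label{e:tail}
\sum_{j\ge j(k)}a_{i,j}\lesssim\frac{\beta_{i+1}(k)}{\beta_i(k)},\qquad k\le N_0,\quad1\le i<d .
\end{equation}
For $i=1$, write $z_j=Z_{k_j}^B$, so that $e^{-j/B}M_j=z_j-z_{j-1}$. Then \eqref{e:tail} follows from the monotonicity of $\beta_1$ and $\beta_2$ and from
\[
\sum_{j>j(k)}(z_j-z_{j-1})z_j^{-1-1/p'}\le p'z_{j(k)}^{-1/p'} .
\]
For $i=2$, sum the geometric series and use $Z_k^B\ge e^{-j(k)/B}Z_k^A$.

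Now let $\cN=\cN_{J/2}\cdots\cN_2\cN_1$, where
\begin{align*}
\cN_j&=I+a_{1,j}h_{1,j}E_{12}&&(d=2),\\
\cN_j&=(I+a_{1,j}h_{1,j}E_{12})(I+a_{2,j}h_{2,j}E_{23})&&(d=3).
\end{align*}
For $d=2$ we take signs $\eta_k=\pm1$ and put
\[
h_{1,j}=\operatorname{Im}\prod_{k\in I_j}\bigl(1+\ii\e_k\eta_k\psi(\phi_k)\bigr).
\]
For $d=3$ we take signs $\eta_j=\pm1$ and a second family of phases $\phi'_k(x)=\theta_k'+2\pi q\,\zeta_k\cdot x/r_k$, with $\zeta_k\in\Gamma$, and put
\[
h_{1,j}=\eta_j\prod_{k\in I_j}(1-\ii\e_k\cos\phi_k'),\qquad h_{2,j}=\eta_j\prod_{k\in I_j}\bigl(1+\ii\e_k\cos(\phi'_k+\pi/4)\bigr).
\]
These products and all their subproducts have modulus at most $e$. The $k$th factor is $r_k\Z^n$-periodic, with Lipschitz constant $O(\e_k/r_k)$.

\subsection{Keeping smoothness and the characteristic}

\begin{lm}\label{l:W}
For every choice of the frequencies, phases and signs, $W$ is $(\omega,p)$-smooth and $[W]_{A_p}\lesssim Q$.
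\end{lm}

\begin{proof}
Let $R$ be a cell of side $\rho$ and level $k$. Put $\Delta=\diag(\La w_i\Ra_R^{1/p})$ and $\Delta'=\diag(\La\sigma_i\Ra_R^{1/p'})$. Consider the submultiplicative norm
\[
\|E\|_R=\max\{\|\Delta E\Delta^{-1}\|,\ \|(\Delta')^{-1}E\Delta'\|\}.
\]
We first show that for $x,y\in R$, and for a translation $h$ taking $R$ to a neighbor,
\begin{equation}\label{e:N}
\|\cN(x)\cN(y)^{-1}\|_R\lesssim1,\qquad\|\cN(x+h)\cN(x)^{-1}-I\|_R\lesssim\tau_R .
\end{equation}

For $l\le\min\{k,N_0\}$ let $D_l=\diag(\beta_1(l),\dots,\beta_d(l),1,\dots,1)$, evaluated at $x$. Let $E$ be strictly upper triangular and supported in the upper left $d\times d$ corner. Apply \eqref{e:ratio} on the cell $R_l\supset R$ of level $l$ (with $R_k=R$), and apply \eqref{e:ancestor} to the weights $w_i,\sigma_i$. As $\delta$ is small, we get
\begin{equation}\label{e:conj}
\|E\|_R\lesssim2^{k-l}\|D_lED_l^{-1}\| .
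\end{equation}

Regard $\cN$ as a function of $N$ points $x_1,\dots,x_N\in3R$, the phases with index $l$ being evaluated at $x_l$. It does not depend on $x_l$ for $l>N_0$. By \eqref{e:freeze}, for $l\le\min\{k,N_0\}$ the numbers $\beta_i(l)$ stay comparable to their values at $x$. So \eqref{e:tail} gives
\[
\sum_{j\ge j(l)}\sum_{i<d}a_{i,j}\|D_lE_{i,i+1}D_l^{-1}\|\lesssim1 .
\]
In particular, all products of factors $\cN_j$ with distinct $j\ge j(l)$, and their inverses, are bounded after conjugation by $D_l$.

Move a single point $x_l$, $l\le\min\{k,N_0\}$, inside $3R$. Only the factors $\cN_j$ with $j\ge j(l)$ change, and these stand on the left in $\cN$. Each entry $a_{i,j}h_{i,j}$ changes by $O(a_{i,j}\rho\e_l/r_l)$. Hence $\cN$ is replaced by $(I+E)\cN$ with $\|D_lED_l^{-1}\|\lesssim\rho\e_l/r_l$. By \eqref{e:conj} and \eqref{e:geom}, moving $x_1,\dots,x_k$ one after another multiplies $\cN$ on the left by $I+E$ with
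\[
\|E\|_R\lesssim\sum_{l\le k}2^{k-l}\rho\,\e_l/r_l\lesssim\tau_R .
\]
The phases with $l>k$ are invariant under $h$, so the second estimate in \eqref{e:N} follows. For the first one we must also move the points $x_l$, $l>k$, and we do this all at once. If $k\ge N_0$, nothing changes. Otherwise only the factors with $j\ge j(k)$ change, and we use the boundedness noted above, together with \eqref{e:conj}, for $l=k$. This proves \eqref{e:N}.

Next we claim that for all $y\in R$ and all vectors $\be$
\begin{equation}\label{e:red}
\La|G\be|^p\Ra_R^{1/p}\sim|\Delta\cN(y)\be|,\qquad\La|(G^*)^{-1}\be|^{p'}\Ra_R^{1/p'}\sim|\Delta'(\cN(y)^*)^{-1}\be| .
\end{equation}
Let $(t_i)=\Delta\cN(y)\be$. By \eqref{e:N}, the $i$th coordinate of $G(x)\be$ is
\[
\bigl(w_i(x)/\La w_i\Ra_R\bigr)^{1/p}\Bigl(t_i+\sum_{i'>i}O(|t_{i'}|)\Bigr).
\]
This gives the upper bound in the first relation. It also gives $|t_i|\le\La|G\be|^p\Ra_R^{1/p}+C\sum_{i'>i}|t_{i'}|$, and downward induction on $i$ yields the lower bound. The second relation is proved in the same way, with lower triangular matrices and the second half of the norm $\|\cdot\|_R$.

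By \eqref{e:shift} for the weights $w_i$, and by \eqref{e:N} and \eqref{e:red},
\[
\La|G(\cdot+h)\be|^p\Ra_R^{1/p}\le e^{C\tau_R}\Bigl(\La|G\be|^p\Ra_R^{1/p}+C\tau_R\sup_{x\in R}|\Delta\cN(x)\be|\Bigr)\le e^{C'\tau_R}\La|G\be|^p\Ra_R^{1/p}.
\]
The roles of the two neighbors can be exchanged, and the same estimate holds for $(G^*)^{-1}$ and $p'$. So Lemma \ref{l:smooth} shows that $W$ is $(\omega,p)$-smooth. Finally, \eqref{e:red} gives $\|\cW_R\cW_R'\|\sim\|\Delta\Delta'\|\lesssim Q^{1/p}$.
\end{proof}

\subsection{Choosing the test functions}
Let $f=\chi_\lambda\mu_N\cN^{-1}\be_d$ with $\lambda\ge r_1$. Then $|Gf|^p\le\chi_\lambda\mu_N^pu_A^{1-p}\lesssim\chi_\lambda\mu_N$, so $\|f\|_{L^p(W)}^p\lesssim\lambda^n$. On the dual side put
\[
v=\frac1Q\sum_{j=0}^{J-1}e^{-j/(pQ)}X_j+e^{-J/(pQ)}X_J .
\]
Comparing this with \eqref{e:u} and using H\"older's inequality, we get $v^{p'}u_Q^{1-p'}\le Q^{-1}\sum_{j<J}X_j+X_J$. The right side has mean $1+J/Q$. Therefore the number
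\[
\cB:=\int(\cN\,Tf)_1\,\chi_\lambda v\,dx
\]
satisfies $|\cB|\lesssim\lambda^n(1+J/Q)^{1/p'}\|T\|_{L^p(W)}$. To prove \eqref{e:goal} it remains to choose the parameters so that
\begin{equation}\label{e:B}
|\cB|\gtrsim\lambda^nQ^{1/p}J .
\end{equation}

Let $v_j$ be the sum of the coefficients of $X_j,\dots,X_J$ in $v$. Since $1-e^{-1/(pQ)}\le1/Q$, we have $v_j\ge e^{-j/(pQ)}$. Put $a_j=a_{1,j}$ if $d=2$, and $a_j=a_{1,j}a_{2,j}$ if $d=3$. Take the $\theta_k$ random, and apply Lemma \ref{l:event} with $\cG=I_j$. On $\cE_j$ we have $a_j\gtrsim Q^{1/p}e^{j/(pQ)}/X_j$ and $Y_j\gtrsim X_j$. Since $a_jY_j$ depends only on the first $j$ blocks,
\begin{equation}\label{e:main}
\sum_{j=1}^{J/2}\E(v\,a_jY_j)\ge\sum_{j=1}^{J/2}v_j\,\E(X_ja_jY_j)\gtrsim Q^{1/p}J .
\end{equation}
We will also use that for complex numbers $z_k$ there are signs with $|\sum\pm z_k|\ge\frac12\sum|z_k|$.

\subsection{Getting the lower bound for odd kernels}
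Let $d=2$. Then $\Lambda$ vanishes on even functions. So Lemma \ref{l:freq} provides $\nu_k^0\in\Gamma$ such that
\[
S_k:=\Lambda\bigl(\sin(2\pi\nu_k^0\cdot z/r_k)\bigr)\quad\text{satisfies}\quad|S_k|\ge c_1/2 .
\]
Let the $\eta_k$ be random signs, independent of each other and of the $\theta_k$, and put $\nu_k=\eta_k\nu_k^0$. With $b=\sum_ja_jh_{1,j}$, the relation $T^t=-T$ gives
\[
\cB=\int\chi_\lambda v\bigl(bT(\chi_\lambda\mu_N)-T(b\chi_\lambda\mu_N)\bigr)=\int\chi_\lambda b\bigl(vT(\chi_\lambda\mu_N)+\mu_NT(\chi_\lambda v)\bigr).
\]

Fix $x$ and condition on the phases $\phi_k(x)$. This fixes $a_j$, $v$ and all $\mu_k$ at $x$. By telescoping,
\[
h_{1,j}=\sum_{k\in I_j}\e_k\eta_k\psi(\phi_k)\Pi_k,\qquad\Pi_k=\operatorname{Re}\prod_{l\in I_j,\ l<k}\bigl(1+\ii\e_l\eta_l\psi(\phi_l)\bigr).
\]
Here $\Pi_k$ does not involve $\eta_k$, $|\Pi_k|\le e$, and $\E_\eta\Pi_k=1$.

Let $F=T(\chi_\lambda X_i)(x)$ and $k\in I_j$. If $i<j$, then $F$ does not depend on $\eta_k$. If $i\ge j$, then \eqref{e:cut} and Lemma \ref{l:local} give
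\[
F|_{\eta_k=1}-F|_{\eta_k=-1}=\chi_\lambda(x)\e_k\mu_{k-1}(-2S_k\sin\phi_k+\mathrm{err})+o(1),\qquad|\mathrm{err}|\le\kappa,
\]
uniformly as $\lambda\to\infty$. Recall that $\sin\phi\ge1/2$ on the support of $\psi$. Averaging first in $\eta_k$, then in the other signs, and then in the phases, we find
\[
\E\cB=-\Bigl(\int\chi_\lambda^2\Bigr)\sum_{k\le N_0}\pi_k(S_k+\mathrm{err}_k)+o(\lambda^n),\qquad|\mathrm{err}_k|\le e\kappa,
\]
where, for $k\in I_j$,
\[
\pi_k=\e_k^2\,\E\bigl((v+v_j\mu_N)\,a_j\mu_{k-1}\psi(\phi_k)\sin\phi_k\bigr)\ge0 .
\]
By \eqref{e:main}, $\sum\pi_k\gtrsim Q^{1/p}J$. Replacing $\nu_k^0$ by $-\nu_k^0$ changes the sign of $S_k$ and changes none of the $\pi_l$. So we can arrange that $|\sum\pi_kS_k|\ge\frac14c_1\sum\pi_k$. Since $\kappa=c_1/100$, for large $\lambda$ some realization satisfies \eqref{e:B}.

\subsection{Getting the lower bound for general kernels}
Let $d=3$. Fix the $\nu_k$ arbitrarily, and let all $\theta_k$, $\theta_k'$, $\eta_j$ be independent and uniform. Write $\E'$ for the average over the $\theta'_k$ and $\eta_j$. Then $\E'(h_{1,j}(x)h_{2,j'}(y))=0$ for $j\ne j'$, and
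\[
\E'\bigl(h_{1,j}(x)h_{2,j}(y)\bigr)=P_j(y-x),\qquad P_j(z):=\prod_{k\in I_j}\Bigl(1+\frac{\e_k^2}2\cos\Bigl(\frac\pi4+\frac{2\pi q\,\zeta_k\cdot z}{r_k}\Bigr)\Bigr).
\]
Put $b_{i,j}=a_{i,j}h_{i,j}$. Multiplying out, we see that the $(1,3)$ entry of $\cN(x)\cN(y)^{-1}$ is
\[
\sum_{j\ge j'}b_{1,j}(x)b_{2,j'}(x)-\sum_{j,j'}b_{1,j}(x)b_{2,j'}(y)+\sum_{j<j'}b_{1,j}(y)b_{2,j'}(y).
\]
Since $a_{2,j}$ is constant, the average of this entry is $\sum_ja_j(x)(P_j(0)-P_j(y-x))$. Hence
\[
\E'\cB=\sum_j\int\chi_\lambda(x)v(x)a_j(x)\,T\bigl(\chi_\lambda\mu_N\,(P_j(0)-P_j(\cdot-x))\bigr)(x)\,dx .
\]

By Lemma \ref{l:freq} with $r=r_k/q$ and $\phi=\pi/4$, choose $\zeta_k^+,\zeta_k^-\in\Gamma$ such that the corresponding function $g_k$ in \eqref{e:g} has $|\Lambda g_k|\ge c_1$. Let $P_j^\pm$ and $\cB^\pm$ correspond to the two families $(\zeta_k^\pm)$. Note that $P_j^+(0)=P_j^-(0)$.

The function $z\mapsto\mu_N(x+z)P_j(z)$ is a Riesz product as in Lemma \ref{l:local}, with the distinct scales $r_l$, $l\le N$, and $r_k/q$, $k\in I_j$. Pass from $P_j^-$ to $P_j^+$ by changing one frequency at a time. Then \eqref{e:cut} and Lemma \ref{l:local} give
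\[
\E\cB^--\E\cB^+=\Bigl(\int\chi_\lambda^2\Bigr)\sum_{k\le N_0}\pi_k(\Lambda g_k+\mathrm{err}_k)+o(\lambda^n),\qquad|\mathrm{err}_k|\le\kappa,
\]
where now, for $k\in I_j$,
\[
\pi_k=\frac{\e_k^2}2\,\E(v\,a_j\mu_k)\prod_{l\in I_j,\ l<k}\Bigl(1+\frac{\e_l^2}{2\sqrt2}\Bigr).
\]
Again $\sum\pi_k\gtrsim Q^{1/p}J$ by \eqref{e:main}. Interchanging $\zeta_k^+$ and $\zeta_k^-$ changes the sign of $\Lambda g_k$ and changes none of the $\pi_l$. So we can arrange that $|\sum\pi_k\Lambda g_k|\ge\frac12c_1\sum\pi_k$. For large $\lambda$, some realization of $\cB^+$ or $\cB^-$ then satisfies \eqref{e:B}. Theorem \ref{t:matrix} is proved. \qed

\section{Appendix}

\subsection{Finding the frequencies}\label{s:app1}
We prove Lemma \ref{l:freq}. By dilation invariance of the assumptions on the kernel, let $r=1$. For small $\rho>0$, let $G_1$ be the open set of those $x$ for which there is $z_0$ with
\[
a\rho/2<|z_0|<2\sqrt n\,\rho,\qquad|K(x,x+z_0)|>a\rho^{-n}/2 .
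\]
Given a unit cube, apply \eqref{e:nd} to the concentric cube of side $\rho$. By the regularity of $K$ in the first variable, $G_1$ contains a ball of radius $c\rho$ inside the unit cube.

Fix $x\in G_1$. Take a smooth non-negative bump of integral $1$ and radius $c\rho$. Let $F$ be the $\Z^n$-periodization of the difference of its copies centered at $z_0$ and at $(1/4,0,\dots,0)$. Then $F$ has mean zero and vanishes near $0$. If $c$ is small, the bump at $z_0$ contributes to $\Lambda_xF$ a term of modulus at least $a\rho^{-n}/4$. The other bump in the central cube, and all the other period cubes together, contribute $O(1)$ uniformly in $\rho$, because $\int_{[0,1]^n}|F|\le2$. Fix $\rho$ so small that $|\Lambda_xF|\ge1$.

Let $e_\nu(z)=e^{2\pi\ii\nu\cdot z}$ and $\nu_0=(1,0,\dots,0)$. Since $F(0)=\widehat F(0)=0$,
\[
F=\sum_{\nu\ne0}\widehat F(\nu)(e_\nu-e_{\nu_0}),\qquad|\widehat F(\nu)|\lesssim|\nu|^{-n-2},\qquad|\Lambda_x(e_\nu-e_{\nu_0})|\lesssim|\nu| .
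\]
Hence $|\Lambda_x(e_\nu-e_{\nu_0})|\ge c$ for some $\nu$ in $\Gamma:=\{\nu\in\Z^n:0<|\nu|\le C\}$, with $c,C$ independent of $x$. Finally,
\[
e^{\ii t}=\frac{\cos(\phi-t)+\cos(\phi+t)}{2\cos\phi}+\ii\,\frac{\cos(\phi-t)-\cos(\phi+t)}{2\sin\phi},
\]
and the coefficients are bounded for $\phi\in[\pi/6,\pi/3]$. So one of the pairs $(\nu,\nu_0)$ and $(-\nu,-\nu_0)$ has the required property. \qed

\subsection{Passing from cells to arbitrary cubes}\label{s:app2}
We prove Lemma \ref{l:smooth}. Two cells of side $\rho$ and level $k\ge1$ that lie in one cell of side $r_k$ are joined by a chain of at most $r_k/\rho$ neighbors. So the logarithms of the averages of $U$ over them differ by at most $C_1\e_k$. Iterating, we get \eqref{e:ancestor}.

For $0\le l<N$ let $U_l$ be the conditional expectation of $U$ on the cells of side $r_{l+1}$, and let $U_N=U$. The chain argument gives $|\log(U_l/U_{l-1})|\le C_1\e_l$; for $l=N$ use arbitrarily small cells and the continuity of $U$.

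Let $P,P'$ be cubes of side $t$ with intersecting closures. Choose $k$ with $r_{k+1}\le t<r_k$, where $r_0=\infty$, $r_{N+1}=0$ and $\e_0=\e_{N+1}=0$. In the rest of the proof the constants may depend on $C_1$. By chains again, the oscillation of $\log U_k$ on $P\cup P'$ is $O(t\e_k/r_k)$.

For $l>k$, the function $U_l-U_{l-1}$ has mean zero on each cell of side $r_l$. So only the cells meeting $\partial P$ contribute to its integral over $P$, and they cover a fraction $O(r_l/t)$ of $P$. If $e^{C_1\delta}\le2$, then \eqref{e:geom} gives
\[
|\La U-U_k\Ra_P|\lesssim\sum_{l>k}2^{l-k}\frac{\e_lr_l}t\,\sup_PU_k\lesssim\frac{\e_{k+1}r_{k+1}}t\,\sup_PU_k .
\]
The same holds for $P'$. By the definition of a gauge, both $t\e_k/r_k$ and $\e_{k+1}r_{k+1}/t$ are at most $\delta\omega(t)$. Therefore $U(P)/U(P')\le1+C\delta\omega(t)\le1+\omega(t)$ for small $\delta$. \qed

\end{document}
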